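\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\T}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\wH}{\widehat H}
\newcommand{\halfturn}[2]{\begin{tikzpicture}[baseline=(current bounding box.center)]\draw[thick,->] (0,0) arc (#1:#2:0.4);\end{tikzpicture}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A direct proof of the universal property of virtual tangles}
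\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brochier showed that the category $v\T$ of tangle diagrams on framed surfaces is universal among symmetric monoidal categories receiving a strong monoidal functor from the category of tangles. We prove this without presenting $v\T$ by generators and relations. The required functor is given by a closed formula, which contracts tensors attached to the crossings and edges of a diagram. One lemma about diagrams in a square shows that it is well defined, and the same formula, evaluated in $v\T$ itself, shows that it is unique. The presentation of $v\T$ comes out as a corollary.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\T$ be the category of parenthesised framed oriented tangles. By a theorem of Shum~\cite{Sh} and Reshetikhin--Turaev~\cite{RT}, each object $V$ of a ribbon category $\cC$ determines a monoidal functor $F_V:\T\to\cC$ with $F_V(+)=V$. Brochier found the counterpart of this result for Kauffman's virtual tangles~\cite{K1}. He introduced a symmetric monoidal category $v\T$ of tangle diagrams on framed surfaces, with a strong monoidal functor $\iota:\T\to v\T$, and characterized it as follows.

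\begin{thm*}[{Brochier~\cite[Theorem 2.3]{Br}}]
Suppose given an object $V$ of a ribbon category $\cC$, and a strong monoidal functor $G$ from $\cC$ to a strict symmetric monoidal category $\cS$. Exactly one strict symmetric monoidal functor $G_V:v\T\to\cS$ satisfies $G_V\circ\iota=G\circ F_V$ as monoidal functors. In particular, $G_V([+])=G(V)$.
\end{thm*}

In~\cite{Br} this is deduced from a presentation of $v\T$, which is obtained from fat graphs, the Frobenius property of strong monoidal functors, the presentation of $\T$ and the classification of surfaces. The delicate point on that route is the completeness of the relations: any two decompositions of a framed surface carrying a tangle have to be compared.

The purpose of this note is to give a proof in which no such comparison is made. Each edge $e$ of a diagram $D$ has a rotation number $r(e)$ with respect to the framing. The functor $G\circ F_V$ supplies two tensors $R_\pm$ for the crossings and an automorphism $\kappa$ of $G(V)$, and we put
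\[
z(D)=\text{contraction of }\ \bigotimes_{\text{crossings }c}R_{\mathrm{sign}(c)}\ \ot\ \bigotimes_{\text{edges }e}\kappa^{r(e)}.
\]
This expression ignores the surface away from the strands, so cutting the surface there has no effect. For a diagram in a square it returns the value of $G\circ F_V$. Every Reidemeister move happens in a square, so $z$ is invariant under all of them at once. For the topology we need only Reidemeister's theorem, regular neighbourhoods and the homotopy equivalence $GL_2^+(\RR)\simeq S^1$. No result of~\cite{Br} is used.

Formulas of this shape are well known for Hopf algebras, where they go back to Lawrence~\cite{La}. Kauffman applied them to rotational virtual links~\cite{K2}, and Bar-Natan and van der Veen write them with rotation numbers on edges~\cite{BV}. Closest to ours is the work of Becerra~\cite{Be}, who evaluates abstract graphs with rotation numbers, starting from a list of identities between $R$ and $\kappa$, and compares the result with Brochier's functor. Rotation numbers on framed surfaces appear in Turaev's skein coproduct~\cite{Tu}, and evaluating a diagram inside an embedded square is the basic principle of skein theory (see~\cite{KST} for framed surfaces). Shrinking a surface to a neighbourhood of its diagram, which we do to prove uniqueness, is an idea taken from~\cite{KK,CKS} and~\cite[Proposition 3.3]{Br}. What we add is the observation that these tools give the whole universal property, for arbitrary $\cS$ and $G$, with no identity between $R$ and $\kappa$ to verify.

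\section{The category \texorpdfstring{$v\T$}{vT}}

\subsection{Tangles}
The objects of $\T$ are the parenthesised words in $+$ and $-$, and its morphisms are isotopy classes of framed oriented tangles. We draw them in a square, from top to bottom, with strands vertical at their endpoints. The sign $+$ means that the strand points down. The \emph{elementary diagrams} are the two vertical strands, the two crossings $c_\pm$ whose strands both point down, the cups $\cup_{+-},\cup_{-+}$ (indexed by their source) and the caps $\cap_{+-},\cap_{-+}$ (indexed by their target).

\subsection{Diagrams on framed surfaces}
We recall \cite[Definition 1.4]{Br}. A framing of a surface is a trivialization of its tangent bundle; in particular it orients the surface.

\begin{defi}\label{def:vt}
An object of $v\T$ is a finite sequence $W=[w_1]\dots[w_k]$ of objects of $\T$. A \emph{diagram} $D:W\to W'$ consists of
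\begin{itemize}
\item a compact framed surface $\Sigma$ without closed components;
\item disjoint marked intervals in $\partial\Sigma$, one for each bracket of $W$ and of $W'$;
\item an oriented tangle diagram on $\Sigma$, whose endpoints lie on the marked intervals and spell the corresponding words.
\end{itemize}
Near an interval of $W$ (resp.\ $W'$) these data are modelled on the top (resp.\ bottom) side of a square with the blackboard framing. Morphisms are diagrams modulo:
\begin{itemize}
\item[(a)] diffeomorphisms preserving all the data;
\item[(b)] cutting $\Sigma$ along a properly embedded arc (\emph{tearing}), removing a disc (\emph{puncturing}) or deleting a component, provided that the arc, disc or component misses the strands and the marked intervals;
\item[(c)] homotopy of the framing, relative to the marked intervals;
\item[(d)] isotopy of the framed tangle in $\Sigma\times[0,1]$.
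\end{itemize}
\end{defi}

Relation (c) is the usual convention on framings, and is implicit in~\cite{Br}. Composition is gluing along marked intervals, the tensor product is disjoint union, and the symmetries are identity diagrams with their target intervals reordered. The functor $\iota$ sends $w$ to $[w]$, and a tangle diagram to itself, on its square with the blackboard framing. Its monoidal structure consists of
\[
j_{w,w'}:[ww']\to[w][w'],\qquad j_0:[\emptyset]\to\emptyset .
\]
The first is an identity tangle on a square whose bottom side carries two marked intervals. The second is an empty disc with one marked interval.

Call a \emph{box} an orientation-preserving embedding of the square in the interior of $\Sigma$ which meets the strands in an ordinary tangle diagram. A \emph{local move} replaces the content of a box by another diagram of the same framed tangle. Reidemeister's theorem says that diagrams of isotopic framed tangles in $\Sigma\times[0,1]$ are related by isotopies of $\Sigma$ and framed Reidemeister moves. We only retain from it that \emph{relation \textup{(d)} is generated by isotopies of $\Sigma$ and local moves}.

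\subsection{Rotation numbers}
The framing identifies each tangent plane with $\RR^2$. A strand therefore has at each point an angle $\theta\in\RR/2\pi\ZZ$, which we measure anticlockwise from the downward direction. At endpoints we always represent $\theta$ by the real number $0$ or $\pi$. A \emph{lift} of a diagram is a choice, at each crossing, of real representatives of the angles of the two strands which differ by less than $\pi$. Lifts exist because the strands are transverse. We give $c_\pm$ the lift with values in $(-\pi/2,\pi/2)$.

The crossings cut the strands into oriented \emph{edges}; a closed strand without crossings counts as a closed edge. Let $\Delta_e\theta$ be the net change of the angle along an edge $e$. In a lifted diagram, the \emph{rotation number} of $e$ is the integer
\[
r(e)=\frac{\theta_{\mathrm{start}}+\Delta_e\theta-\theta_{\mathrm{end}}}{2\pi},
\]
or $\Delta_e\theta/2\pi$ if $e$ is closed. It vanishes for the vertical strands and for the edges of $c_\pm$. For the other elementary diagrams it is as follows:
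\begin{equation}\label{eq:table}
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\halfturn{180}{360}&\halfturn{180}{0}&\halfturn{0}{180}&\halfturn{0}{-180}\\[2mm]
r(\cup_{+-})=0&r(\cap_{-+})=0&r(\cap_{+-})=1&r(\cup_{-+})=-1.
\end{array}
\end{equation}

\begin{defi}
The \emph{code} of a lifted diagram $W\to W'$ consists of its crossings with their signs, its edges with their rotation numbers, and the record of where each non-closed edge starts and ends: at which letter of $W$ or $W'$, or on which strand (upper or lower) of which crossing.
\end{defi}

Codes have two evident properties.
\begin{itemize}
\item \emph{Continuity.} During an isotopy of $\Sigma$ or a homotopy of the framing, a lift can be carried along continuously. The code does not change, since the $r(e)$ are integers.
\item \emph{Additivity.} When edges are joined at endpoints, their rotation numbers add, since the same representative $0$ or $\pi$ is used on both sides.
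\end{itemize}
We also note that \emph{a homotopy supported near a box makes the framing the blackboard one on that box}. Indeed, the two framings differ there by a map from the square to the connected group $GL_2^+(\RR)$, and such a map is null-homotopic.

\begin{lem}\label{lem:code}
Lifted diagrams $W\to W'$ with the same code are equal in $v\T$.
\end{lem}
\begin{proof}
Let $N\subset\Sigma$ be a regular neighbourhood of the union of the strands and the marked intervals. Its frontier consists of arcs and circles. Puncture each circle once, so that it becomes an arc, tear along all the arcs, and delete what lies outside $N$. The surface now consists of a disc at each marked interval, a box containing $c_\pm$ at each crossing, and a band or an annulus along each edge. Since it is oriented, the code determines it, with its strands, up to diffeomorphism.

The framing is prescribed near the marked intervals. Make it the blackboard one on each box, and then rotate it there through whole turns until the lift is that of $c_\pm$. It remains to know the framing of each annulus, and of each band relative to its ends. Since $GL_2^+(\RR)\simeq S^1$, this is determined up to homotopy by the rotation number of the core.
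\end{proof}

In particular $j_{w,w'}$ and $j_0$ are inverted by the analogous diagrams with source and target exchanged, and they do make $\iota$ strong monoidal: the two sides of each required identity have the same code.

\section{The universal property}

Brochier's theorem is the case $H=G\circ F_V$ of the following statement.

\begin{thm}\label{thm:main}
Let $\cS$ be a strict symmetric monoidal category and $H:\T\to\cS$ a strong monoidal functor, with structure maps $J_{w,w'}:H(ww')\to H(w)\ot H(w')$ and $J_0:H(\emptyset)\to\one$. There is a unique strict symmetric monoidal functor $\wH:v\T\to\cS$ such that $\wH\circ\iota=H$, $\wH(j_{w,w'})=J_{w,w'}$ and $\wH(j_0)=J_0$.
\end{thm}

\subsection{The formula}
Put $X_\pm=H(\pm)$. For a word $w$ with letters $\epsilon_1,\dots,\epsilon_n$, define an isomorphism $\Phi_w:H(w)\to X_{\epsilon_1}\ot\dots\ot X_{\epsilon_n}$ by
\begin{equation}\label{eq:phi}
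\Phi_\emptyset=J_0,\qquad\Phi_\pm=\id,\qquad\Phi_{ww'}=(\Phi_w\ot\Phi_{w'})J_{w,w'}.
\end{equation}
For a tangle $T:w\to w'$ put $h(T)=\Phi_{w'}H(T)\Phi_w^{-1}$. The axioms of a monoidal functor say that $h$ respects composition and tensor product and sends the associativity and unit constraints to identities. So $h$ ignores parentheses, and
\[
\ev=h(\cup_{+-}):X_+\ot X_-\to\one,\qquad \coev=h(\cap_{-+}):\one\to X_-\ot X_+
\]
satisfy the zigzag identities.

This duality lets us use Penrose's tensor notation in $\cS$ (compare~\cite{Ki}). A \emph{tensor} is a morphism from $\one$ to a product of copies of $X_+$ and $X_-$, called its \emph{outgoing} and \emph{incoming legs}. By Mac Lane's coherence theorem~\cite[Chapter XI]{ML}, the symmetry identifies all orderings of the legs consistently. To \emph{contract} an outgoing leg with an incoming one is to apply $\ev$ to them. By the interchange law, contractions of disjoint pairs of legs commute with each other and with multiplication by another tensor.

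We regard a morphism between products of the $X_\pm$ as a tensor, using $\coev$ to bend each input $X_\pm$ into a leg $X_\mp$. By the zigzag identities this is a bijection, it turns composition into contraction of matching legs, and it turns $\id_{X_+}$, $\id_{X_-}$, $\ev$ and $\coev$ into one and the same tensor. Tensor products are preserved, and a symmetry becomes a product of identity tensors with the legs permuted.

In particular, a tensor with one leg of each kind is an endomorphism of $X_+$. Let $\kappa$ and $\kappa'$ be the endomorphisms given by $h(\cap_{+-})$ and $h(\cup_{-+})$. The two zigzag identities for this cap and this cup read $\kappa\kappa'=\id=\kappa'\kappa$. Comparing with~\eqref{eq:table}, we get an equality of tensors
\begin{equation}\label{eq:cups}
h(E)=\kappa^{r(E)}\qquad\text{for each of the four cups and caps }E.
\end{equation}

\begin{defi}\label{def:z}
Let $D$ be a lifted diagram. Attach to each crossing of sign $\pm$ the tensor $R_\pm=h(c_\pm)$, whose legs correspond to the four ends of the crossing. Attach to each edge $e$ the tensor $\kappa^{r(e)}$, with its incoming leg at the start of $e$ and its outgoing leg at the end. Multiply these tensors, contract wherever an edge meets a crossing, and contract the two legs of each closed edge. The result is denoted by $z(D)$.
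\end{defi}

The remaining legs correspond to the endpoints, so $z(D)$ is a morphism from the product of the $X_\epsilon$ over the letters of the source to the same product for the target. It depends only on the code, and not on how the letters are bracketed. Additivity and the rule $\kappa^a\kappa^b=\kappa^{a+b}$ show that joining endpoints amounts to contracting the corresponding legs. Hence
\begin{equation}\label{eq:glue}
z(D'\circ D)=z(D')\circ z(D),\qquad z(D\ot D')=z(D)\ot z(D').
\end{equation}

\subsection{Existence}
Invariance rests on the following lemma.

\begin{lem}\label{lem:square}
Let $T$ be a tangle diagram in the square with the blackboard framing. Then $z(T)=h(T)$ for every lift of $T$.
\end{lem}
\begin{proof}
Rotate a small disc around each crossing through minus the mean of its two lifted angles, dragging the strands along. Both lifted angles then lie in $(-\pi/2,\pi/2)$. A further planar isotopy, which keeps them in that interval, slices $T$ into a composite of tensor products of elementary diagrams. These isotopies change neither $h(T)$ nor, by continuity, $z(T)$. By~\eqref{eq:glue} we may therefore assume that $T$ is elementary. For vertical strands and for $c_\pm$ the claim holds by definition, and for cups and caps it is~\eqref{eq:cups}.
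\end{proof}

\begin{prop}\label{prop:inv}
The morphism $z(D)$ is independent of the lift, and depends only on the class of $D$ in $v\T$.
\end{prop}
\begin{proof}
Suppose that two lifted diagrams $D,D'$ agree outside a box, and that their contents $T,T'$ in the box represent the same framed tangle. By continuity we may assume that the framing is the blackboard one on the box. Cut the edges where they cross its boundary. By additivity, $z(D)$ and $z(D')$ are obtained by contracting $z(T)$ and $z(T')$ with one and the same tensor, which comes from the outside. By Lemma~\ref{lem:square},
\[
z(T)=h(T)=h(T')=z(T'),
\]
so $z(D)=z(D')$.

This covers both a change of lift at one crossing and a local move. Isotopies of $\Sigma$ and the relations (a), (b), (c) do not change the code.
\end{proof}

For $W=[w_1]\dots[w_k]$ put $\Phi_W=\Phi_{w_1}\ot\dots\ot\Phi_{w_k}$. For $D:W\to W'$, define
\begin{equation}\label{eq:functor}
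\wH(W)=H(w_1)\ot\dots\ot H(w_k),\qquad \wH(D)=\Phi_{W'}^{-1}\,z(D)\,\Phi_W .
\end{equation}
The identities, the symmetries and the maps $j$ have no crossings, and their rotation numbers vanish. So $z$ sends each of them to the corresponding permutation of factors, which is trivial except for the symmetries. Together with Proposition~\ref{prop:inv}, \eqref{eq:glue} and the naturality of the symmetry of $\cS$, this shows that $\wH$ is a strict symmetric monoidal functor. Together with~\eqref{eq:phi}, it gives $\wH(j_{w,w'})=J_{w,w'}$ and $\wH(j_0)=J_0$. Finally, $\wH\circ\iota=H$ by Lemma~\ref{lem:square}.

\subsection{Uniqueness}
Apply formula~\eqref{eq:functor} with $\cS=v\T$ and $(H,J)=(\iota,j)$. From a lifted diagram $D$ it produces a diagram $\widehat\iota(D)$, built by composition and tensor product from images of tangles under $\iota$, the maps $j^{\pm1}$ and symmetries.

Let us read off its code. Here $R_\pm$ is a single crossing with four edges of rotation number $0$. By~\eqref{eq:table}, $\kappa^{\pm1}$ is a single edge of rotation number $\pm1$. All the other ingredients, namely $\ev$, $\coev$, the $\Phi_W^{\pm1}$ and the symmetries, contain only edges of rotation number $0$. So each contraction joins two endpoints and adds no rotation, and Definition~\ref{def:z} reassembles the code of $D$. By Lemma~\ref{lem:code},
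\[
D=\widehat\iota(D)\quad\text{in }v\T .
\]
A functor as in Theorem~\ref{thm:main} is prescribed on objects and on every ingredient of the right-hand side, hence on $D$. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{rmk}
The commutativity condition in~\cite[Theorem 2.3]{Br} has to be read, as we have done, as an equality of \emph{monoidal} functors. If $\cS$ is linear over a field, then $(\lambda J_{w,w'},\lambda^{-1}J_0)$ is a monoidal structure on $H$ for every scalar $\lambda\neq0$, so the underlying functor alone does not determine the extension.
\end{rmk}

\section{Applications}

\subsection{Generators and relations}
The presentation from which~\cite{Br} starts can now be obtained at the end.

\begin{prop}
As a strict symmetric monoidal category, $v\T$ is generated by the objects $[w]$ and the morphisms $\iota(T)$, $j_{w,w'}^{\pm1}$, $j_0^{\pm1}$, subject only to the relations which make $(\iota,j)$ a strong monoidal functor.
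\end{prop}
\begin{proof}
The category with this presentation has, by construction, the universal property of Theorem~\ref{thm:main}. Its canonical functor to $v\T$ is therefore an isomorphism.
\end{proof}

Substituting the Shum--Reshetikhin--Turaev presentation of $\T$ gives~\cite[Theorem 2.4]{Br}.

\subsection{Quantum invariants and the framing}
Let $G$ be the forgetful functor on finite-dimensional modules over a ribbon Hopf algebra. Then $R_\pm$ are the braiding of $V\ot V$ and its inverse, and $\kappa$ is the action of the pivotal element or of its inverse, according to conventions. Definition~\ref{def:z} thus becomes the familiar state sum for rotational virtual links~\cite{K2}. In general, the formula tells exactly when the framing of the surface can be forgotten.

\begin{prop}
The functor $\wH$ is unchanged by all modifications of the framing which preserve the orientation and are trivial near the marked intervals if and only if $\kappa=\id$.
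\end{prop}
\begin{proof}
Such a modification affects only the rotation numbers in the code, and these play no role if $\kappa=\id$. Conversely, a band carrying one strand from $[+]$ to $[+]$ can be framed so that $r=0$ or so that $r=1$. The corresponding values of $\wH$ are $\id$ and $\kappa$.
\end{proof}

\begin{thebibliography}{CKS}

\bibitem[BV]{BV} D.~Bar-Natan and R.~van der Veen, \emph{Perturbed Gaussian generating functions for universal knot invariants}, arXiv:2109.02057.

\bibitem[Be]{Be} J.~Becerra, \emph{XC-tangles and universal invariants}, arXiv:2511.08045.

\bibitem[Br]{Br} A.~Brochier, \emph{Virtual tangles and fiber functors}, arXiv:1602.03080. Statement numbers refer to the arXiv version.

\bibitem[CKS]{CKS} J.~S.~Carter, S.~Kamada and M.~Saito, \emph{Stable equivalence of knots on surfaces and virtual knot cobordisms}, J. Knot Theory Ramifications \textbf{11} (2002), 311--322.

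\bibitem[KK]{KK} N.~Kamada and S.~Kamada, \emph{Abstract link diagrams and virtual knots}, J. Knot Theory Ramifications \textbf{9} (2000), 93--106.

\bibitem[K1]{K1} L.~H.~Kauffman, \emph{Virtual knot theory}, European J. Combin. \textbf{20} (1999), 663--690.

\bibitem[K2]{K2} L.~H.~Kauffman, \emph{Rotational virtual knots and quantum link invariants}, arXiv:1509.00578.

\bibitem[Ki]{Ki} A.~Kissinger, \emph{Abstract tensor systems as monoidal categories}, arXiv:1308.3586.

\bibitem[KST]{KST} H.~Kn\"otzele, C.~Schweigert and M.~Traube, \emph{Twisted Drinfeld centers and framed string-nets}, arXiv:2302.14779.

\bibitem[La]{La} R.~J.~Lawrence, \emph{A universal link invariant using quantum groups}, in Differential geometric methods in theoretical physics (Chester, 1988), World Scientific, 1989, 55--63.

\bibitem[ML]{ML} S.~Mac Lane, \emph{Categories for the working mathematician}, 2nd ed., Springer, 1998.

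\bibitem[RT]{RT} N.~Reshetikhin and V.~Turaev, \emph{Ribbon graphs and their invariants derived from quantum groups}, Comm. Math. Phys. \textbf{127} (1990), 1--26.

\bibitem[Sh]{Sh} M.~C.~Shum, \emph{Tortile tensor categories}, J. Pure Appl. Algebra \textbf{93} (1994), 57--110.

\bibitem[Tu]{Tu} V.~Turaev, \emph{Skein quantization of Poisson algebras of loops on surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{24} (1991), 635--704.

\end{thebibliography}
\end{document}
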